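\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\Oh{\mathcal{O}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\lce}{lce}
\DeclareMathOperator{\ms}{ms}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\nxt}{next}

\title{Sparse Suffix Trees and LCE Indexes in Optimal Time\\ for Every Space Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a readonly string of length $n$ over an alphabet of size $\sigma\le n^{\Oh(1)}$, packed into $\Oh(n/\log_\sigma n)$ machine words. For every $\tau\in[1..n/2]$ and $b=n/\tau$, we deterministically construct a $\tau$-synchronizing set of size $\Oh(b)$, and hence a $\tau$-partitioning set, in $\Oh(n/\log_\sigma n+b)$ time and $\Oh(b)$ space. The time is linear in the size of the input and the output, and the space is linear in the size of the output. Within the same bounds, we build the sparse suffix tree of any $b$ suffixes and a longest common extension (LCE) index with query time $\Oh(1+n/(b\log_\sigma n))$. In particular, all constructions take $\Oh(n)$ time for every $b$. The best previous deterministic algorithms in $\Oh(b)$ space, due to Kosolobov and Sivukhin, take $\Oh(n\log_b n)$ time and require $b=\Omega(\log^2 n)$. Our bounds also answer their question about packed strings.
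\end{abstract}

\section{Introduction}

When a text barely fits into memory, its index has to be small, and so does the workspace of the algorithm that builds the index. This paper concerns two such indexes, the sparse suffix tree and the longest common extension (LCE) index. Both can be obtained from a locally consistent sample of positions, that is, a sample in which equal fragments of the text are treated alike. We use the synchronizing sets of Kempa and Kociumaka~\cite{KK}, which are close relatives of the partitioning sets of Birenzwige, Golan, and Porat~\cite{BGP}.

The \emph{sparse suffix tree} (SST) of $b$ suffixes is their compacted trie. It takes $\Oh(b)$ words, and the problem of building it in that much space, for a readonly string of length $n$, goes back to K\"arkk\"ainen and Ukkonen~\cite{KU}. Randomized $\Oh(n)$-time solutions were found by Gawrychowski and Kociumaka~\cite{GK} (Monte Carlo) and by Birenzwige et al.~\cite{BGP} (Las Vegas). The latter paper also has a deterministic algorithm with time $\Oh(n\log\frac nb)$. Kosolobov and Sivukhin~\cite{KS} achieved $\Oh(n\log_b n)$ deterministic time for $b=\Omega(\log^2n)$. This is linear for $b\ge n^{\Omega(1)}$, but grows to $\Oh(n\log n/\log\log n)$ for polylogarithmic $b$.

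An \emph{LCE index} returns the length $\lce(i,j)$ of the longest common prefix of the suffixes starting at $i$ and $j$. Bille et al.~\cite{Bille} obtained $\Oh(b)$ space with $\Oh(n/b)$ query time. Kosolobov~\cite{Kos} proved this trade-off optimal for $b=\Omega(n/\log n)$ when every memory cell holds one letter of a large alphabet. Deterministic constructions in $\Oh(b)$ space were developed in~\cite{Tanimura,BGP,KS}. The fastest again takes $\Oh(n\log_b n)$ time~\cite{KS}.

For a small alphabet, the string can be \emph{packed} into $\Oh(n/\log_\sigma n)$ words, and one may hope for sublinear time. Kempa and Kociumaka~\cite{KK} built a constant-time LCE index in $\Oh(n/\log_\sigma n)$ time and space. Ellert and Kociumaka~\cite{EK} recently constructed $\tau$-synchronizing sets for all $\tau$ in $\Oh(n/\log_\sigma n+n/\tau)$ time, but their preprocessing takes space proportional to the packed string even when $\tau$ is large. Whether packing helps in $\Oh(b)$ space was left open in~\cite{KS}.

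We show that no trade-off between construction time and space is necessary. For every $b\in[1..n]$, both indexes can be built deterministically in $\Oh(n/\log_\sigma n+b)$ time and $\Oh(b)$ space; see Table~\ref{tbl}. To our knowledge, sublinear time in $\Oh(b)$ space was not known for small $b$ even with randomization. Both results follow from a construction of synchronizing sets with the same bounds, which strengthens the main theorem of~\cite{KS}. We prove no new lower bound on the query time of LCE indexes, and we do not optimize the constants, which are large.

\begin{table}[t]
\centering
\caption{Deterministic constructions of LCE indexes in $\Oh(b)$ space.}\label{tbl}
\medskip
\small
\begin{tabular}{r|c|c|c}\hline
Algorithm & Range of $b$ & Query time & Construction time\\\hline
Birenzwige et al.~\cite{BGP} & $\Omega(\log n)$ & $\Oh(\frac nb\sqrt{\log^*n})$ & $\Oh(n\log\frac nb)$\\
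Kosolobov and Sivukhin~\cite{KS} & $\Omega(\log^2n)$ & $\Oh(\frac nb)$ & $\Oh(n\log_bn)$\\
Kempa and Kociumaka~\cite{KK} & $\Theta(n/\log_\sigma n)$ & $\Oh(1)$ & $\Oh(n/\log_\sigma n)$\\
Theorem~\ref{thm:lce} & all & $\Oh(1+\frac{n}{b\log_\sigma n})$ & $\Oh(n/\log_\sigma n+b)$\\\hline
\end{tabular}
\end{table}

\paragraph{Techniques.}
The algorithm of~\cite{KS} climbs from scale $1$ to scale $\tau=n/b$ in $\Oh(\log_bn)$ levels, each of which reads the whole string. We start at a scale of roughly $\tau/b$ instead. Choose one aperiodic pattern in every block of $\Theta(\tau)$ letters. The occurrences of these $\Oh(b)$ patterns form a locally consistent set, but we cannot afford to search for every pattern everywhere. We therefore follow the maximal suffix of a sliding window. Its starting position passes a fixed offset in the window only at well separated moments, which we call peaks. Between peaks, the maximal suffix first decreases and then increases, so a merge of sorted lists tells us where each pattern could occur. Peaks, together with the occurrences far from them, give $\Oh(b)$ \emph{anchors} per block.

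Next we reduce the anchors to $\Oh(1)$ per block on average. A constant number of bit reductions in the style of Cole and Vishkin~\cite{CV} gives them tiny labels, and we take minimizers~\cite{Roberts,Schleimer} under the best order of the labels. The plan of storing only a string of tiny labels and recovering the positions in a second run is taken from~\cite{KS}.

For packed strings, all scans must advance by a word per step, although there may be no room for lookup tables. We restrict the scans to positions marked by a multiplicative hash (cf.~\cite{DHKP}), which one multiplication evaluates for $\Theta(\log n)$ bit positions at once. The scans themselves adapt classical constant-space algorithms~\cite{Duval,CP,Crochemore}. Packed versions that rely on special instructions or their emulation appear in~\cite{BenKiki}. Maximal suffixes of windows have been used for sampling before; see, e.g.,~\cite{GrootKoerkamp}.

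Section~\ref{sec:sync} states the main theorem and derives the indexes. Section~\ref{sec:scan} describes the scans, Section~\ref{sec:anchors} constructs the anchors, and Section~\ref{sec:sparse} turns them into a synchronizing set. Section~\ref{sec:packed} and Appendix~\ref{app:small} are needed only for packed strings.

\section{Synchronizing Sets with Applications}\label{sec:sync}

The input is a readonly string $s=s[0..n)$ over $[0..\sigma)$, where $\sigma=2^\beta\le n^{\Oh(1)}$ and $n$ exceeds a suitable constant. We use the word RAM with $\Theta(\log n)$-bit words and the usual operations, including multiplication. Space is counted in words and excludes $s$. The $\beta$-bit letters are stored consecutively, with earlier letters in more significant bits. Put $\alpha=\lceil\log_\sigma n\rceil$. The model with one letter per word is the case $\alpha=\Oh(1)$.

The highest set bit of a word can be found in constant time~\cite{FW}. Hence the first mismatch of two substrings, at depth $h$, can be found in $\Oh(h/\alpha+1)$ time. For a string of length $m$ over $[0..m]$, the suffix order and a constant-time LCE index take $\Oh(m)$ time and space to build~\cite{Farach,HT}. Strings are compared lexicographically, a proper prefix being smaller. We write $\per(X)$ for the smallest period of $X$, and we identify an interval with its substring when speaking of periods. A position $e$ \emph{breaks} the period $\pi$ if $s[e]\ne s[e-\pi]$.

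\begin{lemma}[see~\cite{FineWilf}]\label{lem:fw}
If two intervals with periods $p$ and $q$ share at least $p+q$ positions, then their union has period $\gcd(p,q)$.
\end{lemma}

Following~\cite{KK}, a set $S\subseteq[0..n-2\tau]$ is \emph{$\tau$-synchronizing} if it has two properties.
\begin{itemize}
\item \emph{Consistency:} for $i,j\in[0..n-2\tau]$, if $s[i..i{+}2\tau)=s[j..j{+}2\tau)$, then $i\in S$ iff $j\in S$.
\item \emph{Density:} for $i\in[0..n-3\tau+1]$, we have $S\cap[i..i{+}\tau)=\emptyset$ iff $\per(s[i..i{+}3\tau{-}1))\le\tau/3$.
\end{itemize}
A \emph{$\tau$-run} is an interval of length at least $\tau$ whose smallest period is at most $\tau/3$ and does not extend to either side. By Lemma~\ref{lem:fw}, any $\tau$ consecutive positions meet $\Oh(1)$ $\tau$-runs.

\begin{theorem}\label{thm:main}
Let $\tau\in[1..n/2]$ and $b=n/\tau$. A $\tau$-synchronizing set of size $\Oh(b)$, and all $\tau$-runs with their periods, can be listed deterministically from left to right in $\Oh(n/\log_\sigma n+b)$ time and $\Oh(b)$ space.
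\end{theorem}

Both bounds are optimal for $\tau\le n/3$. On strings without $\tau$-runs, the output has $\Omega(b)$ positions. Moreover, every input word must be read: the synchronizing set of $0^n$ is empty, but changing any one letter makes it nonempty.

The main theorem of~\cite{KS} is about partitioning sets. Appendix~\ref{app:proofs} recalls their definition and proves the following corollary and the next lemma.

\begin{corollary}\label{cor:part}
For every $\tau\in[4..n/2]$, a $\tau$-partitioning set of size $\Oh(n/\tau)$ can be constructed deterministically in $\Oh(n/\log_\sigma n+n/\tau)$ time and $\Oh(n/\tau)$ space.
\end{corollary}

\begin{lemma}\label{lem:sort}
Given constant-time access to the words of $M$ strings that occupy $N$ words in total, one can sort the strings and find the longest common prefixes of neighbours in $\Oh(N+M+n^{1/4}\log n)$ time and $\Oh(M)$ space.
\end{lemma}

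\paragraph{LCE index and sparse suffix tree.}
We adapt to arbitrary $\tau$ the reduction that is used in~\cite{KK} for $\tau=\Oh(\alpha)$. Given $b\in[1..n]$, apply Theorem~\ref{thm:main} with $\tau=\lceil n/(3b)\rceil$ to obtain $S=\{p_1<p_2<\cdots\}$. Let $\nxt(i)$ be the first position of $S$ that is at least $i$. Let $X_i$ be $s[i..i{+}3\tau{-}1)$, cut at the end of $s$.

Call $i$ \emph{periodic} if $|X_i|=3\tau-1$ and $\pi=\per(X_i)\le\tau/3$. In that case, let $e_i$ be the position just after the $\tau$-run containing $X_i$. With the convention $s[n]=-1$, put
\[
\key(i)=(X_i,d_i,s[e_i]),\qquad
d_i=\begin{cases}(e_i-i)-n-1&\text{if }s[e_i]<s[e_i-\pi],\\ n+1-(e_i-i)&\text{otherwise.}\end{cases}
\]
For all other $i$, put $\key(i)=(X_i,0,0)$.

\begin{lemma}\label{lem:keys}
Let $i\ne j$. If $\key(i)\ne\key(j)$, then the suffixes at $i$ and $j$ are ordered as their keys, and the keys determine $\lce(i,j)$. Otherwise, $\nxt(i)$ and $\nxt(j)$ exist, and $s[i..\nxt(i))=s[j..\nxt(j))$.
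\end{lemma}
\begin{proof}
The case $X_i\ne X_j$ is clear. Let $X_i=X_j$; then neither string is cut. If $i$ and $j$ are not periodic, the keys are equal, and density and consistency give $\nxt(i)-i=\nxt(j)-j<\tau$.

Otherwise, the two suffixes follow the same periodic string for $e_i-i$ and $e_j-j$ letters. Suffixes that leave it downwards come first, in increasing order of this length. Those that leave it upwards come next, in decreasing order. Thus different keys give the correct order, and $\lce(i,j)=\min\{e_i-i,e_j-j\}$. Equal keys imply $e_i-i=e_j-j$ and $e_i,e_j<n$. Density then gives $\nxt(i)=e_i-2\tau+1$ and $\nxt(j)=e_j-2\tau+1$.
\end{proof}

Use Lemma~\ref{lem:sort} to rank the pairs $(s[p_h],\key(p_h+1))$, and let $R$ be the string of these ranks in the order of $h$. By Lemma~\ref{lem:keys}, the suffixes of $R$ are ordered as the suffixes of $s$ starting in $S$. Build a constant-time LCE index for $R$.

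To answer $\lce(i,j)$, compare the keys. If they are equal, move to $\nxt(i)$ and $\nxt(j)$, skip the equal ranks with one query on $R$, and compare the two pairs with different ranks. For every block of $\tau$ positions, we store the $\tau$-runs meeting it and a pointer into $S$, so keys are compared in $\Oh(\tau/\alpha+1)$ time. To find $\nxt(i)$ inside a block, we use binary search if $\tau\ge\log^2n$, which costs $\Oh(\log\tau)\subseteq\Oh(\tau/\alpha)$. Otherwise we use the structure of~\cite{PT}, which supports insertions and successor queries on sets of $\log^{\Oh(1)}n$ words deterministically in constant time and linear space.

\begin{theorem}\label{thm:lce}
For every $b\in[1..n]$, an LCE index with query time $\Oh(1+n/(b\log_\sigma n))$ can be constructed deterministically in $\Oh(n/\log_\sigma n+b)$ time and $\Oh(b)$ space.
\end{theorem}

Given $b$ suffixes, sort them by $\key(i)$ and then by the rank of the suffix at $\nxt(i)$, using Lemma~\ref{lem:sort}. Then $b-1$ LCE queries on neighbours suffice to assemble their trie.

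\begin{theorem}\label{thm:sst}
For every $b\in[1..n]$, the sparse suffix tree of any $b$ suffixes can be constructed deterministically in $\Oh(n/\log_\sigma n+b)$ time and $\Oh(b)$ space.
\end{theorem}

\section{Scanning with Samplers}\label{sec:scan}

The rest of the paper proves Theorem~\ref{thm:main}. If $\tau\le10^6$, we output every $i$ with $\per(s[i..i{+}2\tau))>\tau/3$ and find the $\tau$-runs naively, in $\Oh(n)=\Oh(b)$ time. So assume $\tau>10^6$, and put
\[L=16\lfloor\tau/10^4\rfloor.\]
We regard $s$ as padded with zeros in both directions, although we only work inside $[-2\tau..n+2\tau)$. We use the following terms.
\begin{itemize}
\item A set of positions, possibly labelled, is \emph{$\rho$-local} if any two positions $i,j$ with $s[i{-}\rho..i{+}\rho]=s[j{-}\rho..j{+}\rho]$ agree in membership and in label.
\item An \emph{$L$-run} is an interval of length at least $L$ whose smallest period is at most $L/8$ and does not extend to either side. (The period threshold differs from that of $\tau$-runs.)
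\item A position $x$ is \emph{$\rho$-safe} if no length-$L$ substring of $s[x{-}\rho..x{+}\rho]$ has a period at most $L/8$. This is a $\rho$-local property, and it can be read off the list of $L$-runs.
\item A \emph{block} is an interval $[2aL..2(a{+}1)L)$ with integer $a$. It is \emph{good} if all its positions are $2L$-safe. There are $\Oh(b)$ good blocks.
\end{itemize}

Both kinds of runs will be collected from \emph{probes}. Let $\pi$ be the period threshold. The probes are $\Oh(b)$ intervals of length at least $2.4\pi$ such that every run contains one. Suppose we know which probes have a period at most $\pi$, and their smallest periods. Going from left to right, extend each such probe as far as its period lasts, unless it lies in the previous extension. By Lemma~\ref{lem:fw}, two extensions share fewer than $2\pi$ positions, so this takes $\Oh(n/\alpha+b)$ time. The sufficiently long extensions are the runs. For $L$-runs, the probes are consecutive intervals of length $L/2$.

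We will fix an integer $k=\Theta(\min\{\alpha,\tau\})$ with $1\le k\le L/100$. Our time budget is then $\Oh(n/k)$. A \emph{sampler} is a set $H$ of positions such that
\begin{itemize}
\item the string $s[p..p{+}k)$ determines whether $p\in H$;
\item the first position of $H$ in a given interval can be found in $\Oh(1)$ working space and $\Oh(d/k+1)$ time, where $d$ is the number of positions skipped.
\end{itemize}
It is \emph{sparse} if any $k$ consecutive positions include $\Oh(1)$ positions of $H$. For $\alpha=\Oh(1)$, the set $H=\mathbb Z$ is a sparse sampler with $k=1$.

A position $p\in H$ is \emph{eligible} for $I=[x..y)$ if $x\le p\le y-k$. Let $\ms(I)$ be the eligible position $p$ with the largest suffix $s[p..y)$, if there is one. We say that $p$ \emph{beats} $q$ in $I$ if $s[p..y)>s[q..y)$.

\begin{lemma}\label{lem:scan}
Let $H$ be a sampler. The following tasks take $\Oh(1)$ space.
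\begin{enumerate}
\item[(a)] Compute $\ms(I)$, in $\Oh(|I|/k+|H\cap I|+1)$ time.
\item[(b)] If $|I|\ge4k$ and $I$ has an eligible position, decide whether $\per(I)\le|I|/4$ and, if so, find $\per(I)$, in the same time.
\item[(c)] If $H$ is sparse, $g\ge k$, and $U$ is a substring that starts in $H$ and satisfies $g<\per(U)\le|U|=\Oh(g)$, find all occurrences of $U$ starting in a given interval of length $\Oh(g)$, in $\Oh(g/k)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Keep eligible positions $p<q$ such that the answer is $p$ or is at least $q$. Let $h$ be the length of the longest common prefix of $s[p..y)$ and $s[q..y)$. For $0\le i\le h-k$, the position $p+i$ is eligible iff $q+i$ is, and they compare as $p$ and $q$ do.

If $p$ beats $q$, move $q$ to the first eligible position after $q+\max\{0,h-k\}$. Otherwise, move $p$ to the first eligible position that is at least $\max\{q,p+h-k+1\}$, and move $q$ to the eligible position after it. Stop when no new $q$ exists. Every step advances $q$ and increases $p+q$ by at least $h-k$, and the searches in $H$ scan disjoint ranges. The time bound follows.

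(b) Compute $p=\ms([x..y))$ and $p'=\ms([p{+}1..y))$, and test whether $p'-p$ is a period of $I$ of size at most $|I|/4$. To see that this suffices, suppose $\pi=\per(I)\le|I|/4$. If $q$ is eligible and $q-\pi\ge x$, then $q-\pi$ is eligible and beats $q$. Hence $p<x+\pi$ and $p'\le p+\pi$. Also $p+\pi$ is eligible. If $p'<p+\pi$, then $s[p'..p'{+}\pi)$ and $s[p..p{+}\pi)$ are different rotations of a primitive string. The latter is larger by the choice of $p$, so $p+\pi$ beats $p'$, a contradiction. Thus $p'-p=\pi$.

Part (c) is proved in Appendix~\ref{app:match}.
\end{proof}

\begin{lemma}\label{lem:samplers}
For a suitable $k$, one can compute in $\Oh(n/k)$ time and $\Oh(b)$ space all $L$-runs, descriptions of samplers $H_1,\ldots,H_J$, and, for each good block, a \emph{class} $j\in[1..J]$ and a position of $H_j$ in the block. The classes of all good blocks sum to $\Oh(b)$. If $\tau\ge n^{1/3}$, the samplers are sparse. Otherwise, $J=1$ and $H_1$ has $\Oh(n/k)$ positions in $[-2\tau..n+2\tau)$.
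\end{lemma}

For $\alpha=\Oh(1)$, take $k=J=1$ and $H_1=\mathbb Z$, and apply Lemma~\ref{lem:scan}(b) to the probes. The general case is proved in Section~\ref{sec:packed} for $\tau\ge n^{1/3}$ and in Appendix~\ref{app:small} for $\tau<n^{1/3}$.

\section{Anchors}\label{sec:anchors}

We now construct a local set that is dense outside the runs and can be stored for one stretch of $\tau$ letters at a time. The main step deals with a single sampler.

\begin{lemma}\label{lem:one}
Let $H$ be a sparse sampler and $Y\subseteq H$ a nonempty set of $2L$-safe positions. In $\Oh(|Y|L/k)$ time and $\Oh(|Y|)$ space, one can compute a description of a $2L$-local set $A(H,Y)$ with the following properties.
\begin{enumerate}
\item[(a)] Every $y\in Y$ is within distance $3L$ of a position of $A(H,Y)$.
\item[(b)] Every interval of length $L/2$ contains $\Oh(\min\{|Y|,L/k\})$ positions of $A(H,Y)$. They can be listed in $\Oh(L/k)$ time and $\Oh(|Y|)$ space.
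\end{enumerate}
\end{lemma}

Put $g=\lfloor L/(16|Y|)\rfloor$. If $g<k$, then $L/k=\Oh(|Y|)$ and we take $A(H,Y)=H$. So assume $g\ge k$, which implies $|Y|\le L/k$.

Let $I_x=[x..x{+}4g)$ and $m(x)=\ms(I_x)$. If $m(x)$ is defined, call $x$ \emph{low}, a \emph{peak}, or \emph{high} according as $m(x)-x$ is less than, equal to, or greater than $g$. Let $G(x)$ consist of the first $3g$ letters of $s[m(x)..x{+}4g)$, or of all of them if there are fewer.

\begin{lemma}\label{lem:phases}
If $m(x)$ and $m(x+1)$ are defined, then $m(x)\le m(x+1)$. In an interval without peaks, the low positions form a prefix on which $G$ is nonincreasing, and the high positions form a suffix on which $G$ is strictly increasing.
\end{lemma}
\begin{proof}
Suppose $m(x+1)<m(x)$. Both positions are eligible for both windows. The later one wins in $I_x$, which is possible only through a mismatch. It therefore wins in $I_{x+1}$ too, a contradiction.

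If $x$ is high, then $m(x)$ is eligible for $I_{x+1}$, so $x+1$ is high or a peak. The suffix $G(x)$ has fewer than $3g$ letters, and its extension by one letter competes in $I_{x+1}$. Thus $G(x+1)>G(x)$.

If $x+1$ is low, then $m(x+1)$ is eligible for $I_x$ and $m(x)\le m(x+1)\le x+g$. So $x$ is low or a peak. The suffix of $I_x$ at $m(x+1)$ begins with $G(x+1)$. Thus $G(x)\ge G(x+1)$.
\end{proof}

\begin{lemma}\label{lem:peaks}
Every interval $[x'{-}g..x')$ contains at most one peak, which can be found in $\Oh(g/k)$ time.
\end{lemma}
\begin{proof}
Let $x$ be a peak in the interval, $p=x+g$, and $I'=[x'..x'{+}3g)\subseteq I_x$. We claim that $p=\ms(I')$. Then one call of Lemma~\ref{lem:scan}(a) yields the only candidate and another checks it.

Suppose $q$ beats $p$ in $I'$. Since $p$ beats $q$ in $I_x$, the suffix of $I'$ at $p$ must be a proper prefix of the suffix at $q$. So $d=p-q\in(0..g)$, and $p$ beats $q$ in $I_x$ through a mismatch at a depth greater than $2g\ge d+k$. Shifting both positions by $d$ shows that $p+d$ is eligible for $I_x$ and beats $q+d=p$. This is a contradiction.
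\end{proof}

\paragraph{Pivots.}
Let $x\in H$. Call $U=s[x..x{+}5g)$ a \emph{low pivot} if $x$ and $x+g$ are low and $G(x)>G(x+g)$. Call it a \emph{high pivot} if both are high and $G(x)<G(x+g)$. The \emph{value} of the pivot is $G(x)$. These conditions and the value depend only on $U$, so they hold at every occurrence of $U$.

Every pivot has $\per(U)>g$. Indeed, suppose $U$ has a period $d\le g$. For $z\in\{x,x+g\}$, we then have $m(z)<z+d$, and $G(z)$ is the largest string $s[p..p{+}3g)$ with $p\in H\cap[z..z{+}d)$. By periodicity, this gives $G(x)=G(x+g)$.

\begin{lemma}\label{lem:pivot}
Let $y\in Y$. In $\Oh(L/k)$ time, one can find either a peak within distance $3L$ of $y$ or a pivot starting in $[y{-}2L..y]$.
\end{lemma}
\begin{proof}
Look for a peak using Lemma~\ref{lem:peaks}, and suppose there is none. Since $y\in H$, the position $m(y)$ is defined. If $y$ is high, a high pivot starts at $y$ by Lemma~\ref{lem:phases}.

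Otherwise, all of $[y{-}3L..y]$ is low. Compute $G$ at the positions $x_i=y-ig$ for $1\le i\le t=\lfloor2L/g\rfloor$. Suppose all these values are equal. Then $G$ is constant on $[x_t..x_1]$. On this interval $m(x+1)-m(x)\le g$, so one string of length $3g$ occurs from $m(x_t)$ to $m(x_1)$ in steps of at most $g$. By Lemma~\ref{lem:fw}, the interval $[x_t{+}g..x_1{+}3g)$ has a period at most $g\le L/8$. Its length exceeds $L$, which is impossible because $y$ is $2L$-safe.

So $G(x_{i+1})>G(x_i)$ for some $i$. Take $x=m(x_{i+1})\in H\cap[x_{i+1}..x_i)$. Then $x_i\le x+g<y$ and
\[G(x)\ge s[x..x{+}3g)=G(x_{i+1})>G(x_i)\ge G(x+g).\]
Hence a low pivot starts at $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Apply Lemma~\ref{lem:pivot} to every $y\in Y$. Store the resulting pivots by their positions, sorted by value. Even $|Y|^2$ comparisons of cost $\Oh(g/k)$ fit into the time bound.

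Let $A(H,Y)$ consist of all peaks and all positions $x$ such that a stored pivot occurs at $x$ and $[x{-}L..x{+}L]$ has no peak. This set is $2L$-local. If $y\in Y$ has no peak within distance $3L$, the starting position of its pivot belongs to the set. This proves~(a).

For~(b), let $I$ have length $L/2$. List the $\Oh(L/g)=\Oh(|Y|)$ peaks within distance $L$ of $I$. If some peak is within distance $g$ of $I$, then only peaks are to be reported. Otherwise, Lemma~\ref{lem:phases} applies to $I$ extended by $g$ on both sides. Compute $m$ and $G$ at the multiples of $g$ in this extended interval, and call them \emph{grid points}.

Suppose a low pivot with value $V$ occurs at $x\in I$. The grid point in $(x{-}g..x]$ is low and has $G\ge V$. Every low grid point from $x+g$ on has $G<V$. So $x$ is within distance $g$ of the last low grid point with $G\ge V$. Similarly, an occurrence of a high pivot with value $V$ is within distance $g$ of the first high grid point with $G>V$.

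Merging the sorted pivot values with the two monotone lists of grid values finds these grid points for all pivots in $\Oh(|Y|+L/g)$ comparisons. Around each such point, search for its pivot using Lemma~\ref{lem:scan}(c). Each pivot has $\Oh(1)$ occurrences there, because its period exceeds $g$. Finally, discard the occurrences that are too close to a peak. The total time is $\Oh((|Y|+L/g)\cdot g/k)=\Oh(L/k)$.
\end{proof}

\paragraph{Combining the samplers.}
Take the output of Lemma~\ref{lem:samplers}. If $\tau<n^{1/3}$, put $A_1=H_1$. Otherwise, let $Y_j$ be the positions chosen in the blocks of class $j$, and put $A_j=A(H_j,Y_j)$, or $A_j=\emptyset$ if $Y_j=\emptyset$. Since $\sum_j|Y_j|=\Oh(b)$, preparing all these sets takes $\Oh(n/k)$ time and $\Oh(b)$ space. In both cases, every good block of class $j$ is within distance $3L$ of a position of $A_j$.

A position $p$ is an \emph{anchor} if it is $10L$-safe and, for some $j$, it belongs to $A_j$ and at least one of $[p{-}10L..p]$ and $[p..p{+}10L]$ is disjoint from $A_1\cup\cdots\cup A_{j-1}$. We process the string in \emph{segments} of length $\max\{\tau,\lceil n^{1/3}\rceil\}$, each with margins of $\Oh(L)$ positions.

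\begin{lemma}\label{lem:anchors}
The set of anchors is $12L$-local and has size $\Oh(n/k)$. Every $20L$-safe position is within distance $10L$ of an anchor. The anchors can be listed in order, segment by segment, in $\Oh(b)$ space and $\Oh(n/k)$ total time, and each segment has $\Oh(b)$ of them.
\end{lemma}
\begin{proof}
Locality is immediate. Let $p$ be $10L$-safe. Each of $[p{-}10L..p]$ and $[p..p{+}10L]$ contains a good block together with $3L$ positions on both of its sides. Hence each contains a position of $A_j$, where $j$ is the class of that block.

Now let $x$ be $20L$-safe. Take the least $j$ for which $A_j$ meets $[x{-}10L..x{+}10L]$, say at $p$. One of the two intervals of $p$ lies inside this interval, so $p$ is an anchor.

For each interval $I$ in a partition of the segment into pieces of length $L/2$, let $j^*(I)$ be the largest class of a good block within distance $20L$ of $I$. List $A_j\cap I$ for all $j\le j^*(I)$. By the first paragraph, sets of higher index neither contribute an anchor nor affect the decision about one.

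The numbers $j^*(I)$ sum to $\Oh(b)$ over the whole string. So the total time and the total number of listed positions are $\Oh(bL/k)=\Oh(n/k)$. For $\tau<n^{1/3}$, this bound uses the size of $H_1$. One segment receives $\Oh(\sum_j|Y_j|)=\Oh(b)$ positions if $\tau\ge n^{1/3}$, and $\Oh(n^{1/3})\subseteq\Oh(b)$ positions otherwise.

Sort these positions by Lemma~\ref{lem:sort}, keeping the least index $j$ for each. The additive term $n^{1/4}\log n$ is dominated by the segment length divided by $k$. Two passes with a stack then find the nearest positions of smaller index on each side, which decides who is an anchor.
\end{proof}

\section{Sparsification}\label{sec:sparse}

It remains to replace the anchors by $\Oh(b)$ positions without losing locality or density. Put $D=L/8$, and call two distinct positions \emph{close} if their distance is less than $D$.

\paragraph{The first stage.}
We shorten labels by a variant of deterministic coin tossing~\cite{CV}. Let the positions of a set $P$ carry $u$-bit labels. Call $P$ \emph{separated} if between any two close positions with equal labels there is a position with a smaller label. Let $P^-$ consist of the positions whose label is smaller than the labels of all close positions to their left. Define $P^+$ in the same way using the right side.

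\begin{lemma}\label{lem:reduce}
Let $P$ be separated.
\begin{enumerate}
\item[(a)] Every position of $P$ is within distance $D$ of $P^-\cup P^+$.
\item[(b)] Of two close positions, the later has the smaller label if both are in $P^-$, and the larger label if both are in $P^+$.
\item[(c)] Let $Q$ be $P^-$ or $P^+$. Relabel each $p\in Q$ by the length of the longest common prefix of its label and the label of its successor in $Q$ if the successor is close, and by $u$ otherwise. Then $Q$ is separated.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $p\in P$, let $q$ have the least label in $(p{-}D..p{+}D)$. No position of this interval that is close to $q$ has the same label, since $P$ is separated. So $q\in P^-$ if $q\ge p$, and $q\in P^+$ otherwise.

Part (b) follows from the definition.

(c) Let $p_0<\cdots<p_t$ be consecutive positions of $Q$ such that $p_0$ and $p_t$ are close and have the same new label $i$. Then $i<u$, so $p_t$ has a close successor $p_{t+1}$. Suppose no position between $p_0$ and $p_t$ has a new label below $i$. Then the old labels of $p_0,\ldots,p_{t+1}$ share their first $i$ bits. These labels are monotone by~(b), so the next bit changes at most once along the sequence. But it changes after $p_0$ and after $p_t$, a contradiction.
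\end{proof}

To start, precede every letter of $s$ by a flag bit that tells whether its position is an anchor. Label each anchor by the $L$ flagged letters starting at it. These labels are $13L$-local. Close anchors have different labels, because anchors are safe. So the set of anchors is separated.

We compare these labels without storing them. Cut the current segment, with its margins, into phrases at the anchors. Sort the phrases by Lemma~\ref{lem:sort}, build a range minimum structure on the common prefix lengths of sorted neighbours, and build an LCE index on the string of phrase ranks. One query skips the equal phrases following two anchors, and another finds the first differing flagged letter. So the order and the common prefix length of two labels are available in constant time.

Split the anchors into the two sets $P^-$ and $P^+$. Then, three times, relabel every current set as in Lemma~\ref{lem:reduce}(c) and split it again. Each step takes linear time with a stack. The successive new labels are bounded by $n^{\Oh(1)}$, $\Oh(\log n)$, and $\Oh(\log\log n)$. We end with $16$ sets, and in each of them close positions have different labels.

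Let $P$ be their union. Label $p\in P$ by the index of the first set containing it together with its label there. Then:
\begin{itemize}
\item there are $K=\Oh(\log\log n)$ possible labels, $K\ge16$, and close positions have different labels;
\item every anchor is within distance $4D$ of $P$;
\item $P$ is $(13L+7D)$-local, and can be listed in $\Oh(n/k)$ time and $\Oh(b)$ space.
\end{itemize}

\paragraph{The second stage.}
Put $\gamma=\max\{k,\lceil D/K\rceil\}$ and $w=\lfloor(D-1)/\gamma\rfloor$. Then $2\le w\le K$ and $w\gamma=\Theta(D)$. Since $|P|=\Oh(n/k)$ and $|P|=\Oh(Kn/D)$, we have $|P|=\Oh(n/\gamma)$.

Every $p\in P$, with label $a$, generates the \emph{points} $p+i\gamma$ for $i\in[0..w)$ that precede the next position of $P$. The point $p+i\gamma$ gets the label $(a,i)$. There are $\Oh(n/\gamma)$ points. A \emph{chain} is a maximal sequence of consecutive points with gaps at most $\gamma$.

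The last position of $P$ in a chain generates all its $w$ points. So there are $\Oh(n/D)$ chains, and every $p\in P$ is the first of $w$ consecutive points of a chain. Any $w+1$ consecutive points of a chain have distinct labels. Otherwise, two close positions of $P$ would have the same label.

Fix a linear order on the at most $K^2$ point labels. Let $Z$ contain the point with the least label from every $w$ consecutive points of a chain. Then $Z$ is $15L$-local, and every position of $P$ is within distance $D$ of $Z$.

Call $w+1$ consecutive points of a chain \emph{charged} if their least label is at the first or the last of them. When the window moves by one point, the selected point changes only if the union of the two windows is charged. Under a random order, this has probability $2/(w+1)$. The order with the fewest charged windows therefore gives
\[|Z|=\Oh\bigl(n/D+n/(\gamma w)\bigr)=\Oh(b).\]

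To find this order, write down the sequence of point labels with separators between chains. It has $\Oh(n/\gamma)\subseteq\Oh(bK)$ symbols of $\Oh(\log K)$ bits, so it fits into $\Oh(b)$ words. There are at most $(K^2)!=n^{o(1)}$ orders, and each fits into a word.
\begin{itemize}
\item If $\tau\ge n^{1/3}$, evaluate every order directly on the sequence. This takes $bn^{o(1)}\le n^{2/3+o(1)}$ time.
\item Otherwise, count the occurrences of the $n^{o(1)}$ possible windows of $w+1$ labels, evaluate every order on these counts, and tabulate the window minima for the best order.
\end{itemize}
Mark the selected symbols in a bit array. A second run of the whole procedure recovers their positions. Thus $Z$ is computed in $\Oh(n/k)$ time and $\Oh(b)$ space.

\paragraph{The synchronizing set.}
Let $Z'$ consist of $Z$ and the positions immediately before and after each $L$-run. It is $15L$-local and has size $\Oh(b)$.

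\begin{lemma}\label{lem:dense}
Every interval of length at least $41L$ meets $Z'$ or lies in an $L$-run.
\end{lemma}
\begin{proof}
If its middle position is $20L$-safe, that position is within distance $10L+5D$ of $Z$. Otherwise, the interval meets an $L$-run. It then lies in that run or contains a position adjacent to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first find the $\tau$-runs. The probes are the intervals $W=[x..x+\lceil0.8\tau\rceil)$ with $x$ a multiple of $L$. If $W$ lies in an $L$-run, its period is known. Suppose it does not, and $\pi=\per(W)\le\tau/3$.

By Lemma~\ref{lem:fw}, the interval $[x{+}15L..x{+}56L{+}\pi)$ lies in no $L$-run either. By Lemma~\ref{lem:dense}, it contains the first position $z\ge x+15L$ of $Z'$. Since $71L+2\pi\le0.8\tau$, locality gives $z+\pi\in Z'$. So it suffices to test, in increasing order, the periods $z'-z$ for $z'\in Z'\cap(z..z{+}\tau/3]$. Each $z'$ is tested for $\Oh(1)$ probes, at cost $\Oh(\tau/k)$. The total time is $\Oh(n/k)$.

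Let $S$ consist of all $i\in[0..n-2\tau]$ that satisfy one of the following conditions in the padded string:
\begin{enumerate}
\item a $\tau$-run starts at $i+1$;
\item the last position of a $\tau$-run is $i+2\tau-2$;
\item $i+\tau-1\in Z'$ and $\per(s[i..i{+}2\tau))>\tau/3$.
\end{enumerate}
This set has size $\Oh(b)$ and is obtained by merging the lists we have. Each condition depends only on $s[i..i{+}2\tau)$, which gives consistency. Each also implies $\per(s[i..i{+}2\tau))>\tau/3$. Hence $S$ misses $[i..i{+}\tau)$ whenever $\per(s[i..i{+}3\tau{-}1))\le\tau/3$.

Conversely, let $\per(s[i..i{+}3\tau{-}1))>\tau/3$, and consider $M=[i{+}\tau{-}1..i{+}2\tau{-}1)$. Suppose $M$ lies in a $\tau$-run $[x..y)$. Then $x>i$ or $y<i+3\tau-1$. Accordingly, $x-1$ or $y-2\tau+1$ belongs to $S\cap[i..i{+}\tau)$. If $M$ lies in no $\tau$-run, Lemma~\ref{lem:dense} gives $z\in Z'\cap M$. The position $j=z-\tau+1\in[i..i{+}\tau)$ satisfies condition~3, because $[j..j{+}2\tau)$ contains $M$. This proves density.

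Finally, the $\tau$-runs of the unpadded string are obtained by cutting those found above to $[0..n)$ and dropping the ones that become too short.
\end{proof}

\section{Samplers for Packed Strings}\label{sec:packed}

We prove Lemma~\ref{lem:samplers} for $\tau\ge n^{1/3}$. Since $b$ may be constant, we use no tables. On the other hand, we can afford $n^{0.1}$ extra time per block. Put
\[\mu=\lfloor(\log n)/1000\rfloor,\quad r=\lceil\log\mu\rceil+1,\quad \nu=\mu+r+1,\quad B=2^{3\mu},\quad Q=2^{7\mu}.\]
Thus $2\mu\le2^r<4\mu$. Let $t$ be the bit string that represents the padded $s$. For a bit position $u$, let $\theta_u\in[0,1)$ be the binary fraction $0.t[u]t[u{+}1]\ldots$, and let $\theta'_u$ be $\theta_u$ cut after $7\mu+\nu+1$ bits. For a \emph{multiplier} $c\in[0..Q)$, we have
\begin{equation}\label{eq:error}
0\le c\theta_u-c\theta'_u<2^{-\nu-1}.
\end{equation}
Let $z_u$ be the first $\nu$ fractional bits of $c\theta'_u$. Offsets in bit strings are counted from $0$. Call $u$ a \emph{hit} if $z_u$ ends with $0$ and the leftmost occurrence of $0^r$ in $z_u$ has offset $\mu$. This can be tested in constant time, as shown below, and depends on at most $9\mu$ bits. Let $H^c$ be the set of letter positions that contain a hit, and put $k=\lceil9\mu/\beta\rceil+1=\Theta(\alpha)$.

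\begin{lemma}\label{lem:hash}
Every $H^c$ is a sparse sampler.
\end{lemma}
\begin{proof}
We first find the leftmost $0^r$ in a word in constant time. Cut the word into $r$-bit fields $F_0,F_1,\ldots$, padding with ones. Let $e_f\in[0..r]$ be the number of trailing zeros of $F_f$. An occurrence starts inside $F_f$ or at the beginning of $F_{f+1}$ iff $F_{f+1}<2^{e_f}$. The leftmost such occurrence starts $e_f$ bits before the end of $F_f$. The number $2^{e_f}$ equals $E\mathbin{\&}\neg(E-1)$ for $E=F_f+2^r$. Treating even and odd $f$ separately leaves spare bits between the fields, so all these numbers and comparisons take $\Oh(1)$ word operations. The highest set bit of the result identifies the first successful field.

Now consider the bit positions $[v..v{+}\mu)$. Multiply $c$ by $\theta_v$ cut after $8\mu+\nu+1$ bits, and let $z$ be the fractional part. Suppose $u=v+i$ is a hit, where $i\in[0..\mu)$. The bits of $z$ from offset $i$ on form the fractional part of a number between $c\theta'_u$ and $c\theta_u$. By~\eqref{eq:error}, any carry is absorbed by the final $0$ of $z_u$. So these bits begin with the first $\nu-1$ bits of $z_u$.

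Consequently, the leftmost occurrence of $0^r$ in $z$ at an offset at least $\mu-1$ has offset $i+\mu$. This leaves one candidate for a hit in $[v..v{+}\mu)$, and we test it directly. Since $k$ letters occupy $\Theta(\mu)$ bits, the lemma follows.
\end{proof}

A \emph{witness} is an interval of $2B$ letter positions whose smallest period is at least $B$.

\begin{lemma}\label{lem:hit}
If $[x..x{+}2B)$ is a witness, then $H^c$ meets $[x{-}B..x{+}3B)$ for at least $Q/256$ multipliers~$c$.
\end{lemma}
\begin{proof}
We first show that, for some bit position $v$ in the letters $[x{-}B..x{+}2B)$, no fraction with denominator less than $B$ is within $1/Q$ of $\theta_v$. Suppose instead that $\theta_v=\rho_v+\varepsilon_v$ for all these $v$, where $\rho_v$ is such a fraction and $|\varepsilon_v|\le1/Q$. The number $2\theta_v-\theta_{v+1}$ is an integer, and $3/Q<B^{-2}$. Hence $\rho_{v+1}\equiv2\rho_v\pmod1$ and $\varepsilon_{v+1}=2\varepsilon_v$.

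After the first $B$ bits, the reduced denominator of $\rho_v$ is odd, and $\rho_v\bmod1$ repeats with some period $\pi<B$. If $\rho_v\not\equiv0$, then $\rho_v$ is at least $1/(2B)$ away from $0$ and $1/2$ modulo $1$, so it determines $t[v]$. If $\rho_v\equiv0$, the sign of $\varepsilon_v$ determines $t[v]$, and this sign never changes. So the bits of the witness have period $\pi$. They then also have period $\pi\beta$, and its letters have period $\pi<B$. This is a contradiction.

Fix such a position $v$, and put $\ell=\mu+\nu\le3\mu-3$. By Dirichlet's approximation theorem, there is a reduced fraction $a/q$ with $q\le Q$ and $|\theta_v-a/q|\le1/(qQ)$. Necessarily $q\ge B\ge8\cdot2^\ell$. For any $q$ consecutive multipliers, the numbers $c\theta_v\bmod1$ lie within $1/q$ of $q$ equally spaced points of the circle, one for each multiplier. So every interval of length $2^{-\ell}$ receives at least $q2^{-\ell}-3\ge q2^{-\ell}/2$ of them. The range $[0..Q)$ contains at least $Q/(2q)$ disjoint groups of $q$ consecutive multipliers. Hence, for a uniformly random $c$, every $\ell$-bit string begins the fractional part of $c\theta_v$ with probability at least $2^{-\ell}/4$.

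For $i\in[0..\mu)$, let $E_i$ be the set of $\ell$-bit strings that, from offset $i$ on, have $\mu-1$ bits containing no $0^r$, followed by $10^{r+1}1$. The fraction of strings in $E_i$ is at least
\[(1-\mu2^{-r})\,2^{-r-3}\ge\frac1{64\mu}.\]
These sets are disjoint, because in $E_i$ the leftmost $0^r$ from offset $\mu-1$ on has offset $i+\mu$. So the fractional part of $c\theta_v$ begins with a string from some $E_i$ with probability at least $1/256$.

In that event, put $u=v+i$. The fractional bit of $c\theta_u$ at offset $\nu$ is $1$. By~\eqref{eq:error}, the preceding $\nu$ bits equal $z_u$. Hence $u$ is a hit.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:samplers} for $\tau\ge n^{1/3}$]
Let $W$ be a probe of length $L/2$ or a block. Remove $4B$ positions at each end to obtain $W'$. Compute naively the period of the first $2B$ letters of $W'$. If it is less than $B$, extend it by word comparisons. If it breaks inside $W'$, the $2B$ positions ending with the break form a witness, by Lemma~\ref{lem:fw}. Thus, in $\Oh(B^2+L/k)$ time, we find a witness in $W'$ or find $\pi=\per(W')<B$.

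Consider a probe $W$. If it has a witness, try all multipliers on the neighbourhood of the witness, in $\Oh(QB)$ time. By Lemma~\ref{lem:hit}, some $H^c$ has a position eligible for $W$, and we apply Lemma~\ref{lem:scan}(b) with this sampler. If no witness was found, then $\per(W)\le L/8$ iff $\pi$ is a period of $W$, again by Lemma~\ref{lem:fw}. This yields all $L$-runs and all good blocks.

For a good block, $|W'|\ge L$, so the search finds a witness. Store these $\Oh(b)$ witnesses. In round $j=1,2,\ldots$, try all multipliers and choose one whose sampler meets the most neighbourhoods of witnesses of still unclassified blocks. Call this sampler $H_j$, and give these blocks class $j$ and a position of $H_j$ from that neighbourhood.

By Lemma~\ref{lem:hit} and averaging, each round classifies at least a $1/256$ fraction of the remaining blocks. So the classes sum to $\Oh(b)$, and the multipliers take $\Oh(b)$ words. All exhaustive searches together cost $\Oh(bQB)\subseteq\Oh(n^{2/3+0.01})\subseteq\Oh(n/k)$.
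\end{proof}

\appendix

\section{Partitioning Sets and Sorting}\label{app:proofs}

In the sense of~\cite{KS}, a set $S\subseteq[0..n)$ is \emph{$\tau$-partitioning} if the following hold.
\begin{enumerate}
\item[(a)] Positions $i,j\in[\tau..n{-}\tau)$ with $s[i{-}\tau..i{+}\tau]=s[j{-}\tau..j{+}\tau]$ agree in membership.
\item[(b)] Whenever $i,j\in S$ and $s[i..i{+}\ell]=s[j..j{+}\ell]$, the positions $i+d$ and $j+d$ agree in membership for all $d\in[0..\ell{-}\tau)$.
\item[(c)] Consecutive elements $i<j$ of $S\cup\{0,n-1\}$ with $j-i>\tau$ satisfy $\per(s[i..j])\le\tau/4$.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:part}]
Let $\tau'=\lfloor\tau/3\rfloor$, let $S'$ be the $\tau'$-synchronizing set of Theorem~\ref{thm:main}, and put $S=S'\cup(S'+1)$. Membership of $i$ depends only on $s[i{-}1..i{+}2\tau')$. This gives~(a), and it gives~(b) for $d\ge1$. The case $d=0$ is trivial.

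Let $i,j$ be as in~(c). Since $i+1\notin S$, the set $S'$ misses $[i..j)$. Put $j'=\min\{j,n-2\tau'+1\}\ge i+\tau'$. By density, each substring of length $3\tau'-1$ starting in $[i..j'{-}\tau']$ has a period at most $\tau'/3$. By Lemma~\ref{lem:fw}, so does their union $s[i..j'{+}2\tau'{-}1)$, which contains $s[i..j]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sort}]
Pad the last word of each string with zeros and break ties by length. Keep the strings in ordered groups that agree on the words read so far. While at least $n^{1/4}$ strings have unread words, read one more word of each. Refine the groups by radix sorting the pairs (group, word) in base $\lceil n^{1/4}\rceil$. Such a round takes time proportional to the number of words read, and $\Oh(M)$ space.

The remaining $M'<n^{1/4}$ strings are sorted within their groups by multikey quicksort with exact medians. This takes $\Oh(N+M'\log M')$ time and $\Oh(M')$ space~\cite{BS}. Finally, compare neighbours directly, in $\Oh(N+M)$ time.
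\end{proof}

\section{Searching for a Pivot}\label{app:match}

\begin{proof}[Proof of Lemma~\ref{lem:scan}(c)]
Every occurrence of $U$ starts in $H$. We move a candidate $q$ from left to right, always rounding it up to the next position of $H$. At each candidate, compute the length $h$ of the longest common prefix of $U$ and the text at $q$. Apply the first case that fits.
\begin{enumerate}
\item If $h=|U|$, report $q$ and advance by $g$. This skips no occurrence, since $\per(U)>g$.
\item If $h<4k$, advance by $1$.
\item If $\per(U[0..h))>h/4$, which we test by Lemma~\ref{lem:scan}(b), advance by $\lfloor h/4\rfloor+1$. An occurrence at a smaller shift would make that shift a period of $U[0..h)$.
\item Otherwise, let $\pi=\per(U[0..h))\le h/4$. Find the first $e\ge q+h$ that breaks $\pi$, looking only at the $\Oh(g)$ positions that occurrences could cover. If there is none, stop. If $e-h-q$ is a positive multiple of $\pi$, move to $e-h$; call this step a \emph{slide}. Otherwise, move to $e-\pi+1$.
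\end{enumerate}

We justify case~4. If $q+h$ does not break $\pi$, then $U[h]\ne s[q+h]=U[h-\pi]$. Then, for every occurrence $q'>q$, the position $q'+h$ breaks $\pi$. This justifies stopping when there is no $e$.

Now let $q'\in(q..e{-}\pi]$ be an occurrence. The break at $e$ cannot be among its first $h$ letters, so $q'\le e-h$. In particular $e>q+h$, so $q'+h$ breaks $\pi$, and $q'=e-h$. Since $U[0..\pi)$ is primitive, $\pi$ divides $q'-q$. Thus no occurrence is skipped.

A step that advances by $d$ costs $\Oh((h+d)/k+1)$, and there are $\Oh(g/k)$ steps because $H$ is sparse. Every step other than a slide or the final stop has $h=\Oh(k+d)$. It remains to pay for the values $h$ of the slides.

The step after a slide has a match length $h'\ge h$. Suppose it is another slide, with period $\pi'$. Then $h'>h$, since the text now breaks $\pi$ at offset $h$. If $\pi+\pi'\le h$, Lemma~\ref{lem:fw} gives $\pi\mid\pi'$. This would imply $U[h]=U[h-\pi']=U[h-\pi]$, which is false. So $\pi'>3h/4$ and $h'\ge4\pi'>3h$.

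Hence the match lengths in a series of slides grow geometrically. Their sum is at most a constant times the match length of the step after the series, or $\Oh(g)$ if the search ends there. The total time is $\Oh(g/k)$.
\end{proof}

\section{Small \texorpdfstring{$\tau$}{tau}}\label{app:small}

\begin{proof}[Proof of Lemma~\ref{lem:samplers} for $\tau<n^{1/3}$]
Now $b>n^{2/3}$, so tables are available. We use the following result of~\cite{KK}. For a string of length $m$ over $[0..m^{\Oh(1)}]$ and any $\kappa\le m/2$, a $\kappa$-synchronizing set of size $\Oh(m/\kappa)$ can be constructed deterministically in $\Oh(m)$ time and space. Weighting short contexts by their frequencies is also an idea of~\cite{KK}.

If $\beta>(\log n)/100$, then $\alpha=\Oh(1)$, a case settled in Section~\ref{sec:scan}. Otherwise, put
\[\kappa=\lfloor\min\{(\log n)/(100\beta),\,L/200\}\rfloor\ge1,\qquad k=2\kappa.\]
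Cover $[-2\tau..n+2\tau)$ by the $\Oh(n/\kappa)$ \emph{pieces} $s[i\kappa..i\kappa{+}4\kappa)$. There are at most $n^{0.04}$ distinct pieces. Count the frequency $f(X)$ of each piece $X$. Let $s'$ be the concatenation of the distinct pieces, with $X$ repeated $\lceil f(X)/\sqrt n\rceil$ times. Then $|s'|=\Theta(\sqrt n)$.

Construct a $\kappa$-synchronizing set $S'$ of $s'$ of size $\Oh(\sqrt n/\kappa)$. Let $H_1$ contain $p$ iff $s[p..p{+}2\kappa)$ occurs in $s'$ at a position of $S'$. A table indexed by strings of $3\kappa$ letters finds the first position of $H_1$ among $\kappa$ consecutive ones, so $H_1$ is a sampler.

Let $c(X)$ be the number of positions of $H_1$ among the first $\kappa$ positions of the piece $X$. By consistency, each copy of $X$ in $s'$ has positions of $S'$ at exactly these offsets among its first $\kappa$. So the number of positions of $H_1$ in our range is at most
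\[\sum_Xf(X)c(X)\le\sqrt n\,|S'|=\Oh(n/k).\]

Every substring of length $3\kappa-1$ in our range lies in a piece, and hence occurs in $s'$. By density of $S'$ and Lemma~\ref{lem:fw}, a probe or block without an eligible position has a period at most $\kappa/3$. Its smallest period is that of its first $3\kappa-1$ letters, which we tabulate. For all other probes, we apply Lemma~\ref{lem:scan}(b), at total cost $\Oh(n/k)$. This yields the $L$-runs. A good block has no period at most $\kappa/3$, so it contains a position of $H_1$, and we give it class~$1$.
\end{proof}

\end{document}
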